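\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dash}{\nobreakdash-\hspace{0mm}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Rotunda graphs]{The structure and recognition of rotunda graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rotunda of a matroid is a maximal round flat.
Mayhew and Probert proved that the rotunda graphs of supersolvable saturated matroids are the reduced clique graphs of chordal graphs.
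We extend this theorem, and their results on rotunda trees and tree-width, to all supersolvable matroids and to all matroids in which every circuit of size at least four has a chord.
We then characterise the graphs that arise, and show that they can be recognised in polynomial time.
They are perfect, which settles a conjecture on odd induced cycles, but they do not include every chordal graph.
\end{abstract}

\maketitle

\section{Introduction}

Dirac \cite{Dirac} showed that chordal graphs are built by gluing complete graphs along cliques, and Gavril \cite{Gavril} showed that their maximal cliques can be arranged in a \emph{clique tree}: a tree in which the nodes containing any given vertex induce a subtree.
The \emph{reduced clique graph} $C_R(G)$ of Galinier, Habib, and Paul \cite{GHP} records all the clique trees of a connected chordal graph $G$ at once.
For any chordal $G$, its vertices are the maximal cliques, with $C$ adjacent to $C'$ when $C\cap C'$ is non-empty and separates $C-C'$ from $C'-C$.

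Mayhew and Probert \cite{MP} carried these ideas over to matroids.
A \emph{vertical cover} of a matroid $M$ is a pair of proper flats with union $E(M)$.
A flat $F$ is \emph{round} if $M|F$ has no vertical cover, and a maximal round flat is a \emph{rotunda}.
A \emph{rotunda tree} is a tree on the rotunda in which the nodes containing any given element induce a subtree.
We define the \emph{rotunda graph} $R(M)$ by making distinct rotunda $R$ and $R'$ adjacent when there is a vertical cover $(F,F')$ with
\[
R\subseteq F,\qquad R'\subseteq F',\qquad F\cap F'=R\cap R'\ne\emptyset.
\]
The matroids in \cite{MP} are both \emph{supersolvable} (some maximal chain of flats consists of modular flats) and \emph{saturated} (all round flats are modular).
The definition given there also requires $F$ and $F'$ to be modular, but for those matroids this makes no difference (Proposition \ref{agree}).
The first main theorem of \cite{MP} says that their rotunda graphs are exactly the reduced clique graphs.
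The second identifies rotunda trees as maximum-weight spanning trees.

Two questions remain.
How much of the hypothesis on $M$ is needed, and which graphs actually occur?
The study of the graphs was proposed by Habib and Stacho \cite[p.~714]{HS}, and Mayhew and Probert expressed the belief that they can be recognised in polynomial time.
We address both questions.

An element $z\notin C$ is a \emph{chord} of the circuit $C$ if $C$ has a partition $(A,B)$ with $|A|,|B|\geq 2$ such that $A\cup z$ and $B\cup z$ are circuits.
(The size condition is automatic in a simple matroid.)
A matroid is \emph{$C$\dash chordal} if all its circuits of size at least four have chords \cite{CFK}.
Neither of supersolvability and $C$\dash chordality implies the other, and the matroids of \cite{MP} have both properties \cite[Section 3.1]{MP}.
We show that either property suffices, because each implies a numerical condition.
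For a tree $T$ whose nodes are flats, let
\[
\rho(T)=\sum_{R\in V(T)}r(R)-\sum_{RR'\in E(T)}r(R\cap R').
\]
By submodularity, $\rho(T)\geq r(M)$ for every tree on the rotunda of $M$.
We call $M$ \emph{tight} if equality holds for some such tree.

The graphs are described by the following recursive construction.

\begin{definition}
\label{scaffold}
A one-vertex graph has a \emph{scaffold}, in which its vertex set is \emph{convex}.
Suppose that two graphs on disjoint vertex sets $P$ and $Q$ have scaffolds, and that $P_0\subseteq P$ and $Q_0\subseteq Q$ are convex.
Adding all edges between $P_0$ and $Q_0$ produces a graph with a scaffold.
Its convex sets are the convex sets of the two original graphs, along with all unions $F\cup F'$ of such sets where $P_0\subseteq F\subseteq P$ and $Q_0\subseteq F'\subseteq Q$.
\end{definition}

\begin{theorem}
\label{main}
The following are equivalent for a graph $H$.
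\begin{enumerate}
\item $H$ is isomorphic to the rotunda graph of a supersolvable matroid.
\item $H$ is isomorphic to the rotunda graph of a $C$\dash chordal matroid.
\item $H$ is isomorphic to the rotunda graph of a tight matroid.
\item $H$ is isomorphic to the reduced clique graph of a chordal graph.
\item Every component of $H$ has a scaffold.
\end{enumerate}
Moreover, there is a polynomial-time algorithm that decides whether a given graph satisfies these conditions.
\end{theorem}

The input to this algorithm is $H$ alone.
Computing $C_R(G)$ from $G$ is a different problem, for which see \cite{BS}.
The other main results of \cite{MP} extend just as far, as we show in Sections \ref{TIGHT} and \ref{TREES}.
We weight the edge $RR'$ of $R(M)$ with $r(R\cap R')$.

\begin{theorem}
\label{trees}
All supersolvable matroids and all $C$\dash chordal matroids are tight.
Every tight matroid $M$ has a rotunda tree, and each of its rotunda trees has width $\tw(M)$, which is the largest rank of a rotunda.
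If $M$ is also connected, then its rotunda trees are the maximum-weight spanning trees of $R(M)$, and each edge of $R(M)$ is in one of them.
\end{theorem}

For $C$\dash chordal matroids the proof rests on an analogue of Dirac's theorem.
Douthitt and Oxley \cite{DO1,DO2} have proved results of this type for $GF(q)$\dash representable matroids glued across projective geometries.
Ours assumes no representability, and the gluing is across arbitrary round flats.

Reduced clique graphs may have induced cycles of any even length greater than two, but not of length five \cite{MPgraph}.
Mayhew and Probert conjectured that no odd length greater than three occurs \cite[Conjecture 3.5]{MPgraph}.
They also suggested in \cite{MP} that all chordal graphs are rotunda graphs.
The first statement is true in a stronger form, and the second is false.

\begin{theorem}
\label{perfect}
Every reduced clique graph is perfect.
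There is a chordal graph on eight vertices that is not an induced subgraph of any reduced clique graph.
\end{theorem}

We study scaffolds in Section \ref{SCAFFOLDS}.
In Section \ref{TRIPLETS} we encode a scaffold by selecting one edge from each triangle, and we determine when a partial encoding can be completed.
This leads to the algorithm in Section \ref{RECOGNITION}.

Matroid terminology follows \cite{Oxley}.
Results from \cite{MP,MPgraph} are numbered as in the arXiv versions.

\section{Preliminaries}

Graphs are finite and simple, and matroids are finite and loopless.

\subsection{Chordal graphs}

The \emph{label} of an edge in a clique tree is the intersection of its ends.
The next facts are well known (see \cite{GHP,HS}).

\begin{proposition}
\label{labels}
Let $T$ be a clique tree of $G$.
Distinct maximal cliques $C$ and $C'$ are adjacent in $C_R(G)$ if and only if $C\cap C'$ is non-empty and labels an edge on the path of $T$ between them.
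All clique trees of $G$ have the same multiset of labels.
\end{proposition}

\begin{proof}
Each label on the path contains $S=C\cap C'$.
If one equals $S$, then $S$ separates $C-S$ from $C'-S$.
Otherwise we select a vertex outside $S$ from each label, and obtain a walk from $C-S$ to $C'-S$ in $G-S$.
Finally, a set that is contained in exactly $k\geq 1$ maximal cliques is contained in exactly $k-1$ labels.
By downward induction on size, this determines how often each label occurs.
\end{proof}

In particular, the components of $C_R(G)$ are the reduced clique graphs of the components of $G$.
The next result is \cite[Theorem 2.2]{MPgraph}.

\begin{theorem}
\label{weights}
Let $G$ be a connected chordal graph.
Let $\sigma$ assign integers to $\emptyset$ and to the intersections of pairs of distinct maximal cliques, where $\sigma(\emptyset)=0$ and $\sigma$ is strictly increasing under inclusion.
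Weight each edge $CC'$ of $C_R(G)$ with $\sigma(C\cap C')$.
Then the clique trees of $G$ are the maximum-weight spanning trees of $C_R(G)$, and each edge of $C_R(G)$ is in one of them.
\end{theorem}

We write $N(v)$ for the set of neighbours of a vertex $v$.
A set of vertices is \emph{connected} if it induces a connected graph.
A \emph{module} is a non-empty set $U$ such that each vertex outside $U$ is adjacent to all of $U$ or to none of it.
A \emph{co-component} is the vertex set of a component of the complement.

\subsection{Roundness}

Flats of rank at most one are round, so every element is in a rotunda.
If $(F,F')$ is a vertical cover, then each round flat is contained in $F$ or $F'$.
We say the cover is \emph{exact} if $r(F)+r(F')=r(M)+r(F\cap F')$.
We need \cite[Propositions 2.14 and 2.15]{MP}, which do not assume saturation.

\begin{proposition}
\label{hyperplane}
If $F$ is a modular hyperplane of $M$ and $R=\cl(E(M)-F)$, then $R$ and $R\cap F$ are round.
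\end{proposition}

\subsection{Tree-width}

A \emph{tree-decomposition} of $M$ is a tree whose nodes carry sets with union $E(M)$.
Suppose that deleting a node leaves components $T_1,\ldots,T_d$, and let $\overline{F}_i$ be the union of the sets carried by nodes outside $T_i$.
The width of that node is $\sum_i r(\overline{F}_i)-(d-1)r(M)$.
The \emph{width} of the decomposition is the largest width of a node, and $\tw(M)$ is the least width of a decomposition \cite{HW,MP}.
In any matroid, $\tw(M)\geq r(R)$ for every round flat $R$ \cite[Corollary 6.3]{MP}.

\section{Supersolvability and tightness}
\label{TIGHT}

A \emph{tight tree} of $M$ is a tree $T$ with $\rho(T)=r(M)$ whose nodes are flats, not necessarily distinct, with union $E(M)$.

\begin{proposition}
\label{tight-tree}
Let $T$ be a tight tree of $M$.
\begin{enumerate}
\item The union of the nodes in any subtree $T'$ has rank $\rho(T')$.
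\item For each edge $RR'$, the unions $F$ and $F'$ of the nodes on its two sides are flats, $F\cap F'=R\cap R'$, and $r(F)+r(F')=r(M)+r(F\cap F')$.
\item The nodes containing any given element induce a subtree.
\end{enumerate}
\end{proposition}

\begin{proof}
The difference $\rho(T')-r(\bigcup V(T'))$ is zero when $T'$ is a single node and when $T'=T$.
By submodularity it cannot decrease when a leaf is added to $T'$.
This proves (i).
It follows that $r(F)+r(F')=r(M)+r(R\cap R')$, so $\cl(F)\cap\cl(F')$ has rank at most $r(R\cap R')$ and therefore equals the flat $R\cap R'$.
Since $F\cup F'=E(M)$, this proves (ii).
Statement (iii) follows by applying (ii) to the edges on the path between two nodes containing the element.
\end{proof}

\begin{proposition}
\label{glue}
Let $(F,F')$ be an exact vertical cover of $M$ such that $F\cap F'$ is round.
If $M|F$ and $M|F'$ are tight, then so is $M$.
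\end{proposition}

\begin{proof}
Take tight trees on the rotunda of $M|F$ and of $M|F'$.
Each has a node containing $F\cap F'$.
Joining these nodes gives a tight tree of $M$ whose nodes are round flats, and in which every round flat of $M$ is contained in a node.
Choose a tree with these properties and with as few nodes as possible.
If a node $R$ is contained in another node, then it is contained in a neighbour $R'$, by Proposition \ref{tight-tree}(iii).
Delete $R$ and attach its other neighbours to $R'$.
This does not increase $\rho$, so the tree remains tight, contrary to our choice.
Hence the nodes are exactly the rotunda.
\end{proof}

\begin{corollary}
\label{ss-tight}
Every supersolvable matroid is tight.
\end{corollary}

\begin{proof}
A round matroid is tight.
Otherwise, let $F$ be a modular hyperplane with $M|F$ supersolvable, and let $R=\cl(E(M)-F)$.
By Proposition \ref{hyperplane}, $R$ and $R\cap F$ are round, so $(F,R)$ is a vertical cover.
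It is exact because $F$ is modular.
Now apply induction and Proposition \ref{glue}.
\end{proof}

\subsection{Matroids with chords}

We repeatedly use the fact that if $C$ is a circuit of $M$, then $C-Z$ is a union of circuits of $M/Z$.

\begin{proposition}
\label{chordal-minors}
Let $M$ be $C$\dash chordal.
Then $M|Z$ and $M/Z$ are $C$\dash chordal for every flat $Z$, and every vertical cover of $M$ is exact.
\end{proposition}

\begin{proof}
A circuit spans its chords, so $M|Z$ is $C$\dash chordal.
Suppose $M/Z$ is not.
Choose a smallest circuit $C$ of $M$ such that $D=C-Z$ is a chordless circuit of $M/Z$ with $|D|\geq4$.
Let $z$ be a chord of $C$, with partition $(A,B)$.
The circuits $A\cup z$ and $B\cup z$ are smaller than $C$.
If $z\in Z$, then $A-Z$ and $B-Z$ are unions of circuits of $M/Z$, so one of them is $D$, contradicting our choice.
Thus $z\notin Z$, so neither $A$ nor $B$ is contained in $Z$.
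Now $A-Z$ and $B-Z$ are independent in $M/Z$, so $(A-Z)\cup z$ and $(B-Z)\cup z$ are circuits of $M/Z$.
As $D$ is chordless, we may assume that $A-Z$ is a single element.
Then $(B\cup z)-Z$ is obtained from $D$ by exchanging parallel elements, so it too is chordless, and again our choice is contradicted.

Let $(F,F')$ be a vertical cover and let $S=F\cap F'$.
The flats $F-S$ and $F'-S$ partition $M/S$.
A circuit of $M/S$ meeting both has at least two elements in each, and so has a chord.
If we take a smallest such circuit, then each of the two circuits formed by the chord lies in one of the flats.
They share the chord, so they lie in the same flat, which is absurd.
Thus no circuit meets both flats, and this means that the cover is exact.
\end{proof}

The next result is our analogue of Dirac's theorem.

\begin{lemma}
\label{dirac}
A $C$\dash chordal matroid $M$ that is not round has an exact vertical cover $(F,F')$ such that $F\cap F'$ is round.
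\end{lemma}

\begin{proof}
By Proposition \ref{chordal-minors}, contracting the intersection of a vertical cover disconnects $M$.
Let $S$ be a minimal flat such that $M/S$ is disconnected.
If $K$ is a component of $M/S$, then $(K\cup S,E(M)-K)$ is a vertical cover with intersection $S$, so it suffices to show that $S$ is round.
Since $(\cl(K),E(M)-K)$ is also a vertical cover, the minimality of $S$ implies that $K$ spans $S$.

Suppose that $S$ is the union of two hyperplanes of $M|S$.
They form an exact cover of $M|S$, so their intersection has rank $r(S)-2$.
We contract this intersection and simplify.
Thus we may now assume that $M$ is simple and $C$\dash chordal, that $S=\{s,t\}$ is a flat, and that $K_1$ and $K_2$ are distinct components of $M/S$, each spanning $S$ in $M$.

Call $C_i\subseteq K_i$ a \emph{link} if $C_i\cup S$ is a circuit of $M$.
Each $K_i$ contains a link, because $M|(K_i\cup S)$ is connected.
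A link is a circuit of $M/S$, so it has at least two elements.
Given links $C_1$ and $C_2$, the set $C_1\cup C_2\cup s$ spans $t$ and has rank $|C_1|+|C_2|$.
It therefore contains a unique circuit $C$.
As $C-S$ is a union of circuits of $M/S$, and each $C_i\cup s$ is independent, $C$ contains $C_1\cup C_2$.
Choose the links so that $|C|$ is least.

Let $z$ be a chord of $C$, with partition $(A,B)$.
It lies in the flat $K_1\cup K_2\cup S$, and by symmetry we assume $z\notin K_2$.
Since $(A\cup z)-S$ is a union of circuits of $M/S$, the set $A$ contains all or none of $C_2$.
So we may assume that $C_2\subseteq B$ and $A\subseteq C_1\cup s$.
If $z\in S$, then $A\cup z=C_1\cup S$, and hence $B\cup z=C_2\cup S$.
This is impossible, since these circuits meet only in $z$.
Therefore $z\in K_1$.

Because $|A|\geq2$, the set $B\cap C_1$ is a proper subset of $C_1$.
It follows that $C_1'=(B\cap C_1)\cup z$ is a circuit of $M/S$.
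As before, each of $C_1'\cup C_2\cup s$ and $C_1'\cup C_2\cup t$ contains a unique circuit.
In the first set that circuit is $B\cup z$, so $C_1'\cup s$ is independent.
If $s\notin B$, then $C_1'\cup t$ is independent for the same reason.
If $s\in B$, then $A\subseteq C_1$, so $C_1'$ is contained in $\cl(C_1)$, which avoids $t$.
Again $C_1'\cup t$ is independent.
Some circuit of $M$ lies between $C_1'$ and $C_1'\cup S$, so $C_1'$ is a link.
But the links $C_1'$ and $C_2$ give the circuit $B\cup z$, which is smaller than $C$.
\end{proof}

Induction and Proposition \ref{glue} now give the following.

\begin{corollary}
\label{chordal-tight}
Every $C$\dash chordal matroid is tight.
\end{corollary}

For binary matroids, no larger class closed under taking flats will do.

\begin{corollary}
A simple binary matroid is $C$\dash chordal if and only if its restriction to every non-empty flat is tight.
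\end{corollary}

\begin{proof}
One direction follows from Proposition \ref{chordal-minors} and Corollary \ref{chordal-tight}.
For the other, a chordless circuit of a simple binary matroid is a flat \cite[Lemma 2.1]{CFK}.
If it has size $k\geq4$, then its rotunda are singletons, and any tree on them has $\rho(T)=k>k-1$.
\end{proof}

\section{Rotunda graphs and rotunda trees}
\label{TREES}

Let $G_M$ be the graph on $E(M)$ in which two elements are adjacent if some rotunda contains both.

\begin{lemma}
\label{translate}
Let $M$ be tight.
Then $G_M$ is chordal, its maximal cliques are the rotunda of $M$, and $R(M)=C_R(G_M)$.
A tree on the rotunda is a rotunda tree if and only if it is tight.
\end{lemma}

\begin{proof}
Let $T$ be a tight tree on the rotunda.
It is a rotunda tree by Proposition \ref{tight-tree}(iii).
Pairwise intersecting subtrees of a tree have a common node, so every clique of $G_M$ lies in a rotunda.
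Thus the rotunda are the maximal cliques, and the rotunda trees are the clique trees.
In particular $G_M$ is chordal \cite{Gavril}.
All clique trees have the same labels, so all are tight.

Suppose the vertical cover $(F,F')$ makes $R$ and $R'$ adjacent in $R(M)$.
Each edge of $G_M$ lies within $F$ or $F'$, so $R\cap R'$ separates $R-R'$ from $R'-R$.
Conversely, if $R$ and $R'$ are adjacent in $C_R(G_M)$, then $R\cap R'$ labels an edge on the path of $T$ between them.
By Proposition \ref{tight-tree}(ii), the two sides of that edge form an exact vertical cover that makes $R$ and $R'$ adjacent in $R(M)$.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{trees}}]
The first statement consists of Corollaries \ref{ss-tight} and \ref{chordal-tight}.
Let $M$ be tight.
By Lemma \ref{translate} rotunda trees exist and are tight.
Let $R$ be a node of one, with neighbours $R_1,\ldots,R_d$, and let $F_i$ be the union of the nodes on the same side of $RR_i$ as $R_i$.
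Parts (ii) and (i) of Proposition \ref{tight-tree} show that the width of this node is
\[
r(M)-\sum_{i=1}^d\bigl(r(F_i)-r(R\cap R_i)\bigr)=r(R).
\]
Since $\tw(M)\geq r(R)$ for every rotunda, the statement on width follows.
If $M$ is connected, then no label is empty, by Proposition \ref{tight-tree}(ii), so $G_M$ is connected.
Rank is strictly increasing on flats, and Theorem \ref{weights} completes the proof.
\end{proof}

Next we reconcile our definition of $R(M)$ with that in \cite{MP}.

\begin{proposition}
\label{agree}
If $M$ is tight and saturated, then each edge of $R(M)$ arises from a vertical cover consisting of modular flats.
\end{proposition}

\begin{proof}
The proof of Lemma \ref{translate} gives an exact cover $(F,F')$ for the edge $RR'$.
The flat $S=R\cap R'$ is an intersection of modular flats, so it is modular.
Let $Z$ be a flat disjoint from $F$.
Because $F-S$ is a separator of $M/S$, we have $r(Z\cup F)=r(Z\cup S)+r(F)-r(S)=r(Z)+r(F)$.
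Hence $F$ is modular \cite[Proposition 6.9.2]{Oxley}, and likewise so is $F'$.
\end{proof}

Without saturation we cannot insist on modular covers: the connected supersolvable matroid in \cite[Figure 1]{MP} would then have two non-adjacent rotunda and no others.
Nor is saturation enough by itself.
Take the wheel with four spokes, and for each spoke add a vertex adjacent to both its ends.
The cycle matroid of this graph is saturated, and its rotunda are the eight triangles.
Its rotunda graph is an $8$\dash cycle, which is not a reduced clique graph \cite{MPgraph}.

\section{Scaffolds and reduced clique graphs}
\label{SCAFFOLDS}

We call each use of the operation in Definition \ref{scaffold} a \emph{step}, and write it as $(P,Q;P_0,Q_0)$.
A set \emph{crosses} the step if it meets both $P$ and $Q$.
The following facts are immediate by induction.
Singletons and the whole vertex set are convex.
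A convex set that crosses a step contains $P_0\cup Q_0$.
Restricting the steps to a convex set $F$ gives a scaffold of the subgraph induced by $F$, in which the convex subsets of $F$ remain convex.
In particular, convex sets are connected.

\begin{lemma}
\label{rcg-scaffold}
A connected graph $H$ is isomorphic to a reduced clique graph if and only if it has a scaffold.
\end{lemma}

\begin{proof}
Let $H=C_R(G)$ and let $T$ be a clique tree of $G$.
No label is empty, since $G$ is connected.
We prove by induction that for each subtree $T'$, the graph $H[V(T')]$ has a scaffold in which, for every $U\subseteq V(G)$, the set of nodes containing $U$ is convex or empty.
Choose an edge of $T'$ whose label $S$ is smallest.
Let $P$ and $Q$ be the node sets of its two sides, and let $P_0$ and $Q_0$ consist of their nodes that contain $S$.
These sets are convex by induction.
If $C\in P$ and $C'\in Q$, then $C\cap C'\subseteq S$.
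By Proposition \ref{labels} and the choice of $S$, the two nodes are adjacent exactly when $C\in P_0$ and $C'\in Q_0$.
So we may use $(P,Q;P_0,Q_0)$ as the last step.
If the set of nodes containing $U$ crosses this step, then $U\subseteq S$, so that set contains $P_0\cup Q_0$ and is convex.

Conversely, let $H$ have a scaffold.
Selecting one edge added at each step gives a spanning tree $T$ in which every convex set induces a subtree.
The intersection graph $G$ of the convex sets is therefore chordal \cite{Gavril}.
Let $C_v$ be the family of convex sets containing $v$.
Since singletons are convex, the families $C_v$ are distinct and are exactly the maximal cliques of $G$, and $T$ is a clique tree.
Let $pq$ be the edge selected at the step $(P,Q;P_0,Q_0)$.
The smallest convex set containing $p$ and $q$ is $P_0\cup Q_0$.
So if $pq$ is on the path of $T$ from $u$ to $v$, then its label is $C_u\cap C_v$ if and only if one of $u,v$ is in $P_0$ and the other is in $Q_0$.
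Proposition \ref{labels} now gives $C_R(G)\cong H$.
\end{proof}

Let $\varepsilon(H)=\sum_K(-1)^{|K|-1}$, where $K$ ranges over the non-empty cliques of $H$.
For $U\subseteq V(H)$ we abbreviate $\varepsilon(H[U])$ to $\varepsilon(U)$.
A graph with a vertex adjacent to all the others has $\varepsilon=1$.

\begin{proposition}
\label{topology}
Let $H$ have a scaffold.
Then $\varepsilon(H)=1$.
If a set $D$ of edges contains an even number of edges from each triangle, then $D$ is the set of edges between $X$ and $V(H)-X$, for some $X$.
\end{proposition}

\begin{proof}
We use induction and consider the last step.
First, $\varepsilon(H)=\varepsilon(P)+\varepsilon(Q)-\varepsilon(P_0)\varepsilon(Q_0)=1$.
Next, colour each of $P$ and $Q$ with two colours so that an edge within either set is in $D$ exactly when its ends have different colours.
After possibly exchanging the colours on $Q$, the same holds for one edge between $P_0$ and $Q_0$.
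As $P_0$ and $Q_0$ are connected, the hypothesis on triangles extends it to all such edges.
\end{proof}

\subsection{Perfection}

\begin{proposition}
\label{union}
If the convex sets $F$ and $F'$ intersect, then $F\cup F'$ is convex, and each clique in $F\cup F'$ is contained in $F$ or $F'$.
\end{proposition}

\begin{proof}
By induction we may assume that $F$ crosses the last step.
Then $F'\cap P$ is empty or meets $F\cap P$, and the same is true in $Q$.
Apply induction to each side, and note that a crossing clique lies in $P_0\cup Q_0\subseteq F$.
\end{proof}

\begin{lemma}
\label{colouring}
A graph $H$ with a scaffold is perfect.
\end{lemma}

\begin{proof}
Fix $U\subseteq V(H)$ and let $\omega(F)$ be the size of a largest clique in $F\cap U$.
We prove by induction that $H[U]$ has a proper colouring that uses exactly $\omega(F)$ colours on each convex set $F$.
Taking $F=V(H)$ then gives the result.

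Take such colourings for the sides $P$ and $Q$ of the last step.
By Proposition \ref{union}, the union of two intersecting convex sets in $P$ receives no more colours than one of the two sets does.
So the colour sets of the convex sets between $P_0$ and $P$ form a chain.
We rename the colours so that each such set $F$ receives $\{1,\ldots,\omega(F)\}$, and we do the same in $Q$.
Let $p=\omega(P_0)$ and $q=\omega(Q_0)$.
Recolour $Q$ using a permutation of $\{1,\ldots,p+q\}$ that takes $\{1,\ldots,q\}$ to $\{p+1,\ldots,p+q\}$.
The combined colouring is proper.
A crossing convex set $F$ receives the colours $1,\ldots,m$, where $m=\max\{\omega(F\cap P),\omega(F\cap Q),p+q\}=\omega(F)$.
\end{proof}

\subsection{Splits and substitution}

\begin{proposition}
\label{substitute}
Let $H_1$ and $H_2$ be disjoint graphs with scaffolds, let $Z$ be convex in $H_1$, and let $y\in V(H_2)$.
Delete $y$, and join all its neighbours to all of $Z$.
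The resulting graph has a scaffold in which the following are convex: the convex sets of $H_1$; those of $H_2$ that avoid $y$; and $F_1\cup(F_2-y)$ whenever each $F_i$ is convex in $H_i$, $Z\subseteq F_1$, and $y\in F_2$.
\end{proposition}

\begin{proof}
Follow the steps of $H_2$, starting with $H_1$ in place of the vertex $y$.
Whenever a step adds edges at a convex set $F$ containing $y$, use $Z\cup(F-y)$ instead.
Each step preserves the assertion about convex sets.
\end{proof}

Taking $Z=V(H_1)$ gives the usual \emph{substitution} of $H_1$ for $y$.

A \emph{split} of a connected graph is a partition $(X,Y)$ of its vertices into non-empty sets such that the edges between $X$ and $Y$ are all the pairs in $A\times B$, for some $A\subseteq X$ and $B\subseteq Y$.
This notion is due to Cunningham \cite{Cunningham}; here we allow either side to be a singleton.

\begin{lemma}
\label{split}
Let $H$ have a scaffold and a split as above.
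Let $H'$ be obtained from $H[X]$ by adding a vertex $y$ with neighbour set $A$.
Then $H'$ has a scaffold.
\end{lemma}

\begin{proof}
For a convex set $F$, put $F^*=F$ if $F\subseteq X$, and $F^*=(F\cap X)\cup y$ if $B\subseteq F$.
We prove by induction that $H'$ has a scaffold in which all these sets $F^*$ are convex.
Let $(P,Q;P_0,Q_0)$ be the last step.
Up to exchanging $P$ and $Q$ there are four cases.

\noindent\textbf{Case 1.} \emph{$X=P$.}
Then $A=P_0$, and we use the step $(X,\{y\};A,\{y\})$.
A convex set containing $B$ either avoids $X$ or contains $A$, as required.

\noindent\textbf{Case 2.} \emph{$X$ is properly contained in $Q$.}
As $Q$ is connected, $B\cap Q$ is non-empty.
Apply induction to the split $(X,Y\cap Q)$ of $H[Q]$.

\noindent\textbf{Case 3.} \emph{$Y$ is properly contained in $Q$.}
Apply induction to the split $(X\cap Q,Y)$ of $H[Q]$.
Either $Q_0\subseteq X$ and $A\cap P=\emptyset$, or $B\subseteq Q_0$ and $A\cap P=P_0$.
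So $Q_0^*$ is defined and convex, and joining it to $P_0$ produces $H'$.
If $F$ crosses the last step and $F^*$ is defined, then $(F\cap Q)^*$ contains $Q_0^*$, so $F^*$ is convex.

\noindent\textbf{Case 4.} \emph{Each of $P$ and $Q$ meets both $X$ and $Y$.}
As $P$ and $Q$ are connected, each meets both $A$ and $B$.
The edges of $A\times B$ show that $A\cup B\subseteq P_0\cup Q_0$, and then the edges of $P_0\times Q_0$ give the reverse containment.
Apply induction to $H[P]$ and $H[Q]$, obtaining graphs on $(X\cap P)\cup y$ and $(X\cap Q)\cup y'$.
In the first, $Z=(A\cap P)\cup y$ is the image of $P_0$, so it is convex.
Applying Proposition \ref{substitute} with $Z$ and $y'$ produces $H'$.
A convex subset of $X$ cannot cross the last step, so it remains convex.
A convex set containing $B$ does cross, so its two images contain $Z$ and $y'$ respectively, and again $F^*$ is convex.
\end{proof}

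\section{Triplet systems}
\label{TRIPLETS}

A \emph{triplet} $ab|c$ is a triangle $abc$ with a distinguished edge $ab$, its \emph{base}.

\begin{definition}
A \emph{system} on $H$ is a set $g$ of triplets such that:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item each triangle carries at most one triplet of $g$;
\item if $abx$ and $aby$ are triangles, where $x$ and $y$ are distinct and non-adjacent, then replacing $x$ with $y$ in any triplet of $g$ on $abx$ gives a triplet of $g$; and
\item if $abcd$ is a $4$\dash clique and $ab|c\in g$, then $ab|d\in g$ or $ad|c\in g$.
\end{enumerate}
A triangle carrying no triplet of $g$ is \emph{unresolved}, and $g$ is \emph{total} if there is no such triangle.
\end{definition}

Condition (T2) is modelled on Gallai's forcing rule for transitive orientations \cite{Gallai}, and (T3) is a standard axiom for the leaves of a rooted tree \cite{AN}.
Systems restrict to systems on induced subgraphs.
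Applying (T3) to both $ab|c$ and $db|c$, and using (T1), shows that every system satisfies:
\begin{enumerate}[label=\textup{(T4)}]
\item if $abcd$ is a $4$\dash clique and $ab|c,\ bd|c\in g$, then $ad|c\in g$.
\end{enumerate}

For an edge $ab$, the \emph{cell} $[a]_b$ consists of the vertices that can be reached from $a$ along edges $uv$ with $uv|b\in g$.
We let $\alpha(ab)=\{z\colon ab|z\in g\}$.
A set $W$ is \emph{closed} if $ab|c\in g$ for every triangle with $a,b\in W$ and $c\notin W$.
By (T1), a closed set containing an edge $ab$ contains $[a]_b$ and $[b]_a$.

\begin{proposition}
\label{cells}
Let $g$ be a system, let $ab$ be an edge, and let $A=[a]_b$ and $B=[b]_a$.
\begin{enumerate}
\item $A$ is a connected module of $H[N(b)]$.
\item If $a'\in A$ and $b'\in B$, then $a'b'$ is an edge, $[a']_{b'}=A$, and $[b']_{a'}=B$.
\item If $abc$ is unresolved, then $[a]_c=A$; in particular $c\notin A$.
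\item $A$ is closed, and $uv|b\in g$ for every edge $uv$ within $A$.
\item $\alpha$ is constant on $A\times B$, and $\alpha(uv)\supsetneq\alpha(ab)$ for every edge $uv$ within $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit ``$\in g$'' after triplets, and use (T1) without comment.

(i) If $uv|b$, and another vertex $y\in N(b)$ is adjacent to $u$ but not $v$, then $uy|b$ by (T2).
So no vertex of $N(b)-A$ distinguishes the ends of an edge used to generate $A$.

(ii) Suppose $aa'|b$ and $bb'|a$.
Then $a'\ne b'$, and these vertices are adjacent, since otherwise (T2) gives $ab'|b$.
Now (T3) gives $aa'|b'$, and symmetrically $bb'|a'$.
Repeating this along paths from $b$ shows that $[b]_a\subseteq[b]_{a'}$, and equality holds by symmetry.
Thus moving one end of an edge within its cell changes neither cell, which proves (ii).

(iii) Suppose $aa'|b$.
As $ac|b$ fails, $a'$ is distinct from $c$, is adjacent to $c$ by (T2), and satisfies $aa'|c$ by (T3).
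The triangle $a'bc$ is unresolved: $a'b|c$ or $a'c|b$ would resolve $abc$ by (T4), while $bc|a'$ would give $bc|a$ or $ba|a'$ by (T3).
Repeating this along paths from $a$ gives $A\subseteq[a]_c$, and equality holds by symmetry.

(iv) Let $uv$ be an edge within $A$.
The triangle $uvb$ is not unresolved, by (iii).
If $vb|u$, then $v\in[b]_u=B$, whereas $A$ and $B$ are disjoint by (ii).
Similarly $ub|v$ fails, so $uv|b$.
Now let $z\notin A\cup b$ be adjacent to $u$ and $v$.
If $z$ is not adjacent to $b$, then $uv|z$ by (T2).
Otherwise $uv|z$ by (T3), since $uz|b$ would put $z$ in $A$.

(v) Suppose $aa'|b$ and $ab|z$.
As $ab|a'$ fails, $z$ is distinct from and adjacent to $a'$, and (T3) gives $aa'|z$.
Then $a'b|z$ by (T4).
By symmetry $\alpha(ab)=\alpha(a'b)$, and this set is contained in $\alpha(aa')-b$.
Now apply (ii) and (iv).
\end{proof}

By (ii), the sets $[a]_b\times[b]_a$ partition the edges of $H$.
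We call them the \emph{classes} of $g$.
A system on a connected graph with $n$ vertices is \emph{valid} if it is total and has $n-1$ classes.

A scaffold determines a set of triplets: each triangle is completed at a unique step, and we take its base to be the edge that does not cross that step.

\begin{lemma}
\label{valid}
The sets of triplets determined by scaffolds are exactly the valid systems.
The convex sets of a scaffold are the non-empty connected closed sets of its system.
\end{lemma}

\begin{proof}
Let $g$ come from a scaffold.
We use induction, and ``crossing'' refers to the last step.
Consider a triangle with exactly two vertices in the convex set $F$.
If the triangle crosses, then it lies in $P_0\cup Q_0$, so $F$ does not cross, and those two vertices form the base.
With induction, this shows that convex sets are closed.

In (T2), if both triangles cross, then all four vertices are in $P_0\cup Q_0$, so $x$ and $y$ are on the same side and the triplets correspond.
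If only $abx$ crosses, then we may assume $a,b\in P_0$, $x\in Q_0$, and $y\in P-P_0$.
As $P_0$ is closed, both triangles have base $ab$.
In (T3), $a$ and $b$ are on the same side.
If $d$ is on the other side then $ab|d\in g$, and if only $c$ is then $ad|c\in g$.
So $g$ is a total system.
The last step leaves the old classes unchanged and adds the single class $P_0\times Q_0$, so $g$ is valid.
A connected closed set that crosses contains an edge of this class, and hence contains $P_0\cup Q_0$.
Its intersections with $P$ and $Q$ are then connected and closed, so it is convex.

Conversely, let $g$ be valid.
Start with no edges and add the classes in non-increasing order of $|\alpha|$.
When $A\times B$ is added, the edges within $A$ and $B$ are already present, by Proposition \ref{cells}(v).
So the number of components falls by at most one.
As there are only $n-1$ classes, every class joins two distinct components.
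Hence all the components that occur are induced subgraphs of $H$.
Inductively, the two being joined have scaffolds that determine the restrictions of $g$.
The sets $A$ and $B$ are connected and closed, hence convex, so adding $A\times B$ is a step.
It determines the correct triplets by Proposition \ref{cells}(iv).
\end{proof}

In particular, every cell of a valid system is convex, and the restriction of a valid system to a convex set is valid.

\begin{proof}[Proof of \textup{Theorem \ref{perfect}}]
Perfection follows from Lemmas \ref{rcg-scaffold} and \ref{colouring}.
Take a clique $abcd$, and for each of the edges $ab$, $bc$, $cd$, $da$, add a vertex adjacent only to its ends.
This graph is chordal.
If it is an induced subgraph of a reduced clique graph, then it has a total system.
Consider the ordered triangles
\[
(a,b,c),\quad(a,b,d),\quad(a,c,d),\quad(b,c,d),\quad(b,c,a).
\]
Consecutive triangles share one of the four edges.
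Applying (T2) twice, through the vertex added at that edge, shows that their bases occupy the same positions.
But no edge occupies the same pair of positions in $(a,b,c)$ and $(b,c,a)$, so (T1) fails.
\end{proof}

\subsection{Extending a system}

Call a system \emph{admissible} if each of its cells induces a graph with a scaffold.
Valid systems are admissible.

\begin{proposition}
\label{euler}
Let $g$ be a total system on a connected graph $H$.
If $\varepsilon(H)=1$, and $\varepsilon(A)=1$ for every cell $A$, then $g$ is valid.
\end{proposition}

\begin{proof}
Let $K$ be a clique with at least two vertices, and choose an edge $ab$ of $K$ with $|\alpha(ab)|$ least.
By Proposition \ref{cells}(v), $ab$ is not the base of a triangle in $K$, so $K\subseteq[a]_b\cup[b]_a$.
The same result shows that this is the only class $A\times B$ such that $K$ lies in $A\cup B$ and meets both sets.
Therefore $\varepsilon(H)=|V(H)|-\sum\varepsilon(A)\varepsilon(B)$, where the sum is over classes.
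\end{proof}

The next lemma is the reason that our algorithm need not backtrack.

\begin{lemma}
\label{extend}
If $H$ has a scaffold, then every admissible system on $H$ is contained in a valid system.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$.
Let $g$ be a maximal admissible system.
If it is total, then it is valid by Propositions \ref{topology} and \ref{euler}.
So assume that some triangle is unresolved.

\begin{claim}
\label{no-base}
No edge of an unresolved triangle is the base of a triplet in $g$.
\end{claim}

\begin{proof}
Suppose $abc$ is unresolved and $ab|z\in g$.
The cell $W=[a]_z$ is closed, so it contains $c$.
The cells of the restriction of $g$ to $W$ are cells of $g$.
By induction, this restriction extends to a valid system $f$ on $H[W]$.
Now $g\cup f$ is a system.
Indeed, if just one of the triangles in (T2) is within $W$, then the other, and hence both, already carry triplets of $g$.
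In (T3), if $a,b,c\in W$ and $d\notin W$, then $ab|d\in g$.
An edge within $W$ has the same cells in $g\cup f$ as in $f$.
Any other edge has the same cells as in $g$, because no edge of its class lies within $W$.
So $g\cup f$ is admissible, contradicting maximality.
\end{proof}

\begin{claim}
\label{trivial}
If $ab$ is an edge of an unresolved triangle, then $[a]_b=\{a\}$ and $N(a)$ is connected.
\end{claim}

\begin{proof}
Let $A=[a]_b$.
Consider the vertices $v\in N(a)$ such that $[a]_v=A$ and $\alpha(av)=\emptyset$.
They include $b$, by \ref{no-base}.
Let $B$ be the component containing $b$ in the subgraph they induce.
Every pair in $A\times B$ is an edge, and none is a base, by Proposition \ref{cells}(v).

Take a triangle $a'vc$ with $a'\in A$ and $v\in B$.
If it is unresolved, then $c\in B$ by Proposition \ref{cells}(iii) and \ref{no-base}.
If $a'c|v\in g$, then $c\in A$.
If $vc|a'\in g$, then $a'c$ is in the class of $a'v$, so $c\in B$.
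Thus each triangle has zero or two edges in $A\times B$.
By Proposition \ref{topology}, these are the edges across a split $(X,Y)$ with $A\subseteq X$ and $B\subseteq Y$.
The claim follows if $X=\{a\}$, so suppose $|X|\geq2$.

By Lemma \ref{split}, $H[Y\cup a]$ has a scaffold.
As no edge of $A\times B$ is a base, each cell in the restriction of $g$ to $Y\cup a$ is $\{a\}$ or a cell of $g$.
By induction this restriction extends to a valid system $f$.
For $a'\in A$, replacing $a$ with $a'$ is an isomorphism from $H[Y\cup a]$ to $H[Y\cup a']$.
It preserves $g$, since the only triplet that $g$ can have on $a'vv'$ is $vv'|a'$, and this is present exactly when $v'\in[v]_{a'}=[v]_a$.
Let $g'$ be the union of $g$ with the copies of $f$ under all these isomorphisms.
It satisfies (T1).

To check (T2) and (T3), we need only consider four vertices that contain a newly resolved triangle but lie in no set $Y\cup a'$.
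They must consist of vertices $a',a''\in A$ and adjacent vertices $v,v'\in B$.
The triangles $a'vv'$ and $a''vv'$ carry corresponding triplets, which gives (T2).
If $a'$ and $a''$ are adjacent, then we also have $a'a''|v,\ a'a''|v'\in g$, and (T3) follows.

Each cell of $g'$ is a cell of $g$, a cell of $f$, or a cell of $f$ with $A$ substituted for $a$.
So $g'$ is admissible, by Proposition \ref{substitute}.
It resolves the triangles on $ab$, and this contradicts maximality.
\end{proof}

Let $ab$ be an edge of an unresolved triangle.
It is not a base, and both its cells are singletons, so every triangle containing it is unresolved.
Since $N(a)$ is connected, every edge at $a$ is in an unresolved triangle.
Since $H$ is connected, this is true of every edge of $H$, and so $g$ is empty.
But then any valid system on $H$ properly contains $g$, which is a final contradiction.
\end{proof}

\subsection{Co-components}

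We need two more results, to deal with cells whose complements are disconnected.

\begin{proposition}
\label{cone}
If $H$ has a scaffold and $U$ is a module of $H[N(b)]$, then $H[U\cup b]$ has a scaffold.
\end{proposition}

\begin{proof}
Restrict a valid system $f$ to $N=N(b)\cup b$.
The cells $[a]_b$ are unchanged.
Consider a cell $[a]_c$ of $f$ with $a\in N$ and $c\in N(b)$.
If it contains $b$, then so does the corresponding cell of the restriction, by Proposition \ref{cells}(iv).
Otherwise $b$ is adjacent to all of it, by Proposition \ref{cells}(i), and it is unchanged.
So each cell of the restriction has $\varepsilon=1$, as does $N$.
By Proposition \ref{euler} and Lemma \ref{valid}, $H[N]$ has a scaffold.
Now apply Lemma \ref{split} to its split $(U,N-U)$.
\end{proof}

\begin{proposition}
\label{join}
In any scaffold, some co-component of the graph is convex.
\end{proposition}

\begin{proof}
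We may assume there are at least two co-components.
Choose a step with $P\cup Q$ minimal subject to meeting two of them.
Then $P$ and $Q$ lie in distinct co-components $W_1$ and $W_2$, so $P_0=P$ and $Q_0=Q$.
Suppose that $P\ne W_1$ and $Q\ne W_2$, and take $a\in P$ and $b\in Q$.
The cell $P=[a]_b$ is a module of $H[W_1]$, whose complement is connected.
So some $a'\in W_1-P$ is not adjacent to $a$.
Similarly, some $b'\in W_2-Q$ is not adjacent to $b$.
Note that $ab'$, $a'b$, and $a'b'$ are edges.

Follow the component containing $P\cup Q$ through the later steps.
The vertices $a'$ and $b'$ cannot enter it at the same step, for that step would add $ab'$ and $a'b$, and hence $aa'$.
Say $a'$ enters first.
When $b'$ enters, its neighbours in the component form a convex set containing $a$ and $a'$ but not $b$.
This set crosses the step at which $a'$ entered.
As that step added $a'b$, the set contains $b$ after all, a contradiction.
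\end{proof}

\section{Recognition}
\label{RECOGNITION}

We build a valid system by making a choice, following its consequences, and keeping it if it passes a test.
This is the strategy used for $2$\dash satisfiability by Even, Itai, and Shamir \cite{EIS}.
For a set $s$ of triplets, let $\langle s\rangle$ be the smallest superset satisfying (T2) and (T4).
It can be computed in polynomial time.
A triplet $ab|c\in\langle s\rangle$ is \emph{sound} if $ab|d$ or $ad|c$ is in $\langle s\rangle$ whenever $abcd$ is a $4$\dash clique.
By (T4), this condition is symmetric in $a$ and $b$.

\begin{proposition}
\label{closure}
If each member of $s$ is sound, and $s$ is contained in a system $f$, then $\langle s\rangle$ is a system contained in $f$.
\end{proposition}

\begin{proof}
Certainly $\langle s\rangle\subseteq f$, so (T1) holds.
For (T3) we show that a triplet derived from sound triplets is sound.
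In each case $d$ is adjacent to all three vertices of the derived triplet.

Suppose $ab|c'$ is derived from $ab|c$ by (T2).
If $d$ is not adjacent to $c$, then (T2) gives $ab|d$.
Otherwise we have $ab|d$ or $ad|c$, and the latter gives $ad|c'$.

Suppose $a'b|c$ is derived from $ab|c$ by (T2).
If $d$ is not adjacent to $a$, then (T2) gives $bd|c$.
Otherwise we have $bd|c$ or $ab|d$, and the latter gives $a'b|d$.

Suppose $ae|c$ is derived from $ab|c$ and $be|c$ by (T4).
If $d$ is equal to $b$ or not adjacent to it, then we have $ad|c$.
Otherwise we have either $bd|c$, which gives $ad|c$, or both $ab|d$ and $be|d$, which give $ae|d$.
\end{proof}

Fix a connected graph $H$ with $n$ vertices.
Let $\mathcal W$ consist of $V(H)$ and the connected modules of all the graphs $H[N(b)]$.
For $W\subseteq V(H)$, let $s_W$ consist of the triplets $ab|c$ within $W$ such that some vertex outside $W$ is adjacent to $a$ and $b$ but not $c$.
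These triplets are sound in $H[W]$: a fourth vertex $d$ gives $ad|c\in s_W$ or $ab|d\in s_W$, according to whether or not it is adjacent to that outside vertex.
Call $W$ \emph{good} if $H[W]$ has a valid system containing $s_W$.

\begin{proposition}
\label{good}
Let $g$ be a system on $H[W]$ containing $s_W$.
Then every cell of $g$ is in $\mathcal W$.
If $g$ is contained in a valid system $f$ on $H[W]$, then every convex set of $f$ is good, and so is every cell of $g$.
\end{proposition}

\begin{proof}
Suppose $aa'|b\in g$.
If a vertex of $N(b)-W$ were adjacent to $a$ but not $a'$, then $ab|a'$ would be in $s_W$, contrary to (T1).
With Proposition \ref{cells}(i), this proves the first statement.

Let $U$ be convex, so that the restriction of $f$ to $U$ is valid.
Suppose the vertex $x\notin U$ puts $ab|c$ in $s_U$.
If $x\notin W$, then $ab|c\in s_W\subseteq f$.
If $x\in W$, then $ab|x\in f$ because $U$ is closed, and $ab|c\in f$ by (T2).
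Thus $U$ is good.
Finally, a cell of $g$ is connected and closed in $g$, hence closed in $f$, and hence convex.
\end{proof}

The following recursive procedure accepts or rejects each $W\in\mathcal W$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $|W|=1$, accept.
\item If $W\ne V(H)$ and $H[W]$ has more than one co-component, accept exactly when some connected co-component is accepted.
\item Otherwise work in $H[W]$.
Call a set of triplets \emph{approved} if it is a system containing $s_W$ and all its cells are accepted.
Set $g=\langle s_W\rangle$, and reject if $g$ is not approved.
While $g$ is not total, search for an edge $uv$ of an unresolved triangle such that
\[
g_{uv}=\bigl\langle g\cup\{uv|c\colon uvc\text{ is unresolved}\}\bigr\rangle
\]
is approved.
Replace $g$ with $g_{uv}$, or reject if there is no such edge.
Once $g$ is total, accept exactly when it has $|W|-1$ classes.
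\end{enumerate}
All recursive calls are to smaller members of $\mathcal W$.
This follows from Proposition \ref{good} and the fact that a union of co-components of a module is a module.

\begin{lemma}
\label{correct}
The procedure accepts $V(H)$ if and only if $H$ has a scaffold.
\end{lemma}

\begin{proof}
A set accepted by rule (1) or (3) induces a graph with a scaffold, by Lemma \ref{valid}.
This proves one direction, so assume that $H$ has a scaffold.

\begin{claim}
\label{accepted}
If $W$ is accepted, then $H[W]$ has a scaffold.
\end{claim}

\begin{proof}
Only rule (2) needs attention.
Let $W$ be a module of $H[N(b)]$, and let $W_1$ be an accepted co-component.
By induction $H[W_1]$ has a scaffold, and by Proposition \ref{cone} so does $H[(W-W_1)\cup b]$.
Substituting the first graph for $b$ in the second gives $H[W]$, so Proposition \ref{substitute} applies.
\end{proof}

\begin{claim}
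If $W\in\mathcal W$ is good, then it is accepted.
\end{claim}

\begin{proof}
We use induction on $|W|$.
Under rule (2), Propositions \ref{join} and \ref{good} provide a good, and hence accepted, co-component.
Under rule (3), the initial set $\langle s_W\rangle$ is approved, by Propositions \ref{closure} and \ref{good} and induction.

Let $g$ be any approved system.
It is admissible by \ref{accepted}, so Lemma \ref{extend} gives a valid system $f\supseteq g$ on $H[W]$.
If $g$ is total, then $g=f$ and we accept.
Otherwise, among the edges of triangles unresolved in $g$, choose $uv$ so that $|\alpha(uv)|$, computed in $f$, is largest.
Proposition \ref{cells}(v) shows that $uv|c\in f$ whenever $uvc$ is unresolved in $g$.

Each of these triplets is sound in $g_{uv}$.
To see this, let $uvcd$ be a $4$\dash clique.
If $uv|d\notin g_{uv}$, then we may assume $ud|v\in g$, and parts (iii) and (iv) of Proposition \ref{cells} give $ud|c\in g$.
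The members of $g$ are also sound, so $g_{uv}$ is a system contained in $f$, by Proposition \ref{closure}.
Its cells are good by Proposition \ref{good}, so they are accepted by induction.
Thus the search in rule (3) never fails.
\end{proof}

As $s_{V(H)}$ is empty, $V(H)$ is good, and the lemma follows.
\end{proof}

\begin{lemma}
\label{time}
The procedure can be run in time polynomial in $n$.
\end{lemma}

\begin{proof}
We store the outcome of each use of rule (3).
Apart from $V(H)$, that rule is applied only to modules of the graphs $H[N(b)]$ that are connected and have a single co-component.
For fixed $b$, any two such modules $U$ and $U'$ are disjoint or nested.
Otherwise, take $w\in U'-U$.
A vertex of $U-U'$ is adjacent to all or none of $U\cap U'$ according to its adjacency with $w$, and this is the same for all vertices of $U$.
So $H[U]$ or its complement would be disconnected.

Hence rule (3) is used $O(n^2)$ times.
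Each use enlarges $g$ at most $n^3$ times, and tries at most $n^2$ edges each time.
A trial computes a closure, checks the axioms, and makes at most $n^2$ calls on cells.
A call under rule (2) makes at most $n$ further calls, all under rules (1) and (3).
The total time is therefore polynomial.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{main}}]
Each of (i) and (ii) implies (iii), by Theorem \ref{trees}, and (iii) implies (iv), by Lemma \ref{translate}.
Lemma \ref{rcg-scaffold} shows that (iv) and (v) are equivalent.

To see that (iv) implies (i) and (ii) we duplicate vertices, as in \cite[Lemma 4.6]{MP}.
Given a chordal graph $G$, replace each vertex by two adjacent twins to obtain a chordal graph $G'$.
Then $M(G')$ is $C$\dash chordal, and it is supersolvable \cite[Proposition 2.8]{Stanley}.
Its rotunda are the edge sets of the maximal cliques of $G'$ \cite[Proposition 3.7]{MP}.
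The map taking a clique of $G$ to the edge set of its double is injective, and preserves intersections and the empty set.
It takes a clique tree to a rotunda tree, so $R(M(G'))\cong C_R(G)$ by Proposition \ref{labels} and Lemma \ref{translate}.

Finally, Lemmas \ref{correct} and \ref{time} let us test (v) in polynomial time, one component at a time.
\end{proof}

\end{document}
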